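\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremB}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\orb}[1]{\langle #1\rangle}
\DeclareMathOperator{\row}{row}
\DeclareMathOperator{\col}{col}

\title[Shelling by rows and columns]{Shelling totally nonnegative flag varieties\\ by rows and columns}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Williams's theorem that the poset $\Q^J$ of cells of a totally nonnegative flag variety is graded, thin and EL-shellable. We arrange the cells in a table whose rows carry the Bruhat order and whose columns carry its dual. The lifting property shows that one can pass from a cell to any smaller cell by one move along a row and one move along a column, in either order. The three assertions then reduce directly to known properties of Bruhat intervals. The proof applies to any Coxeter group $W$ and any finite standard parabolic subgroup $W_J$, and it uses no auxiliary Coxeter group.
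\end{abstract}

\maketitle

\section{Introduction}

Lusztig \cite{L94,L98} extended total positivity from matrices to flag varieties by defining the totally nonnegative part $\PP^J_{\geq 0}$ of a partial flag variety. Rietsch \cite{R99,R06} proved that this space is a union of cells, and described the closure relations among them in terms of the Weyl group $W$ and its parabolic subgroup $W_J$. Her description makes sense for any Coxeter group $W$, provided that $W_J$ is finite. Let $\Q^J$ be the resulting poset, with a least element $\hat 0$ adjoined. In this generality Williams \cite{W} proved the following two theorems.

\begin{theorem}\label{T1}
The poset $\Q^J$ is graded and thin.
\end{theorem}

\begin{theorem}\label{T2}
The poset $\Q^J$ is EL-shellable.
\end{theorem}

It follows that $\Q^J$ is the face poset of a regular CW complex. These results were later used by Galashin, Karp and Lam \cite{GKL} to prove that $\PP^J_{\geq 0}$ itself is such a complex.

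Two methods of proof are known. Williams begins with a case analysis of the intervals of length two. She uses it to show that $\Q^J$ is graded, and then to straighten lexicographically first chains. The second method embeds the poset in a larger group. For finite Weyl groups, He and Lam \cite{HL} identified $\Q^J\setminus\{\hat 0\}$ with a convex subset of the dual Bruhat order of an extended affine Weyl group. This treats the intervals that avoid $\hat 0$. Bao and He \cite[Theorem 4.1]{BH} obtained both theorems in full by constructing a larger Coxeter group, embedding $\Q^J\setminus\{\hat 0\}$ in a twisted Bruhat order on it, and arguing separately for $\hat 0$. Their result also allows $W_J$ to be infinite, a case we do not treat. Related posets of $B\times B$-orbits were shelled by Putcha \cite{P} and by Chen and Dyer \cite{CD}.

The purpose of this paper is to give a proof that needs neither the case analysis nor a larger group. We view a cell as an orbit of $W_J$ on $W\times W$, and we sort the orbits into rows and columns according to the cosets of their two entries. The key fact is Proposition~\ref{corner}: \emph{an interval between two cells meets both of the other corners of the rectangle that they span.} Each theorem is read off from this.
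\begin{itemize}
\item A cover must lie in a row or a column, so the poset is graded.
\item An interval of length two that lies in no row or column has one middle element at each corner, so the poset is thin.
\item The increasing chain of an interval runs along a row to a corner, and then down a column.
\end{itemize}
Apart from textbook facts on the Bruhat order, the only input is Dyer's theorem on reflection orders \cite{D}, applied to $W$ itself.

Several ingredients come from earlier work. The edge labeling is that of Williams. Lemma~\ref{entry} is the argument by which she shows that increasing chains are unique; compare also \cite[Proposition 2.1 and \S6]{KLS}. Describing cells by pairs up to right multiplication by $W_J$ follows Knutson, Lam and Speyer \cite[\S\S2--3]{KLS} and He and Lam \cite[\S2]{HL}. In particular, Lemma~\ref{slide} is close to the proof of the closure relations in \cite[\S3]{KLS} and to the equivalence (2)$\Leftrightarrow$(3) in \cite[Proposition 2.1]{HL}, and Proposition~\ref{same} corresponds to the appendix of \cite{HL}. For $J=\emptyset$, our description of the increasing chains is the one spelled out in \cite[\S4]{LLS}. What we add is the use of two normal pairs for each cell on an equal footing, and the direct deduction of both theorems from the corner property. All of the ingredients just listed are proved below.

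The paper is organized as follows. Sections~\ref{S2} and~\ref{S3} collect what we need about posets and the Bruhat order. Section~\ref{S4} introduces the rows and columns of $\Q^J$. Theorems~\ref{T1} and~\ref{T2} are proved in Sections~\ref{S5} and~\ref{S6}.

\section{Background on poset topology}\label{S2}

We write $p\lessdot q$ when $q$ covers $p$. All chains below are saturated, and may have length zero. A subset of a poset is \emph{convex} if it contains every interval whose endpoints it contains.

We call a poset with $\hat 0$ \emph{graded} if its intervals are finite and it has a rank function that increases by one along each cover. We do not ask for a greatest element, since $W$ may be infinite. A graded poset is \emph{thin} if every interval of length two has exactly two middle elements.

Suppose that the edges of the Hasse diagram are labeled by elements of a totally ordered set. A chain is \emph{increasing} if its labels weakly increase in the direction in which it is traversed. As in \cite{W}, we traverse the chains of $\Q^J$ downward.

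\begin{definition}[\cite{B80}]
The labeling is an \emph{EL-labeling} if for all $q'<q$ there is exactly one increasing chain from $q$ down to $q'$, and its label sequence lexicographically precedes that of every other chain from $q$ down to $q'$. A graded poset with an EL-labeling is \emph{EL-shellable}.
\end{definition}

It is enough to check that for all $q'<q$:
\begin{itemize}
\item[(E1)] there is exactly one increasing chain from $q$ down to $q'$;
\item[(E2)] its first edge has a strictly smaller label than any other edge $q\gtrdot p$ with $p\geq q'$.
\end{itemize}
Indeed, to compare the increasing chain with another one, apply (E2) at the element where they first part.

The topological consequences rest on the following results of Bj\"orner, which we use only in Corollary~\ref{ball}.

\begin{proposition}[\cite{B80,B84}]\label{bj}
If an interval $[p,q]$ of length $n\geq 1$ is thin and EL-shellable, then the order complex of $(p,q)$ is homeomorphic to a sphere of dimension $n-2$. A poset with $\hat 0$ and more than one element, in which every $(\hat 0,q)$ with $q\ne\hat 0$ is a sphere, is the face poset of a regular CW complex.
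\end{proposition}

\section{Background on the Bruhat order}\label{S3}

Let $W$ be a Coxeter group with simple reflections $s_i$, $i\in I$, length function $\ell$, and set of reflections $T$. Fix $J\subset I$ with $W_J$ finite. A \emph{coset} always means a coset $aW_J$. The following facts are standard; see \cite[Chapter 2]{BB}.

\begin{itemize}
\item[(B1)] The Bruhat order is graded by $\ell$ and is thin. We have $a\leq b$ if and only if a given reduced word for $b$ has a subword that is a reduced word for $a$.
\item[(B2)] (Lifting.) If $a\leq b$ and $s$ is a simple reflection, then
\[
\min(a,as)\leq\min(b,bs)\quad\text{and}\quad \max(a,as)\leq\max(b,bs).
\]
\item[(B3)] Each coset is convex, and has a least and a greatest element. These form the sets $W^J$ and $W^J_{max}$. If $w\in W^J$, $x\in W^J_{max}$ and $g\in W_J$, then $\ell(wg)=\ell(w)+\ell(g)$ and $\ell(xg)=\ell(x)-\ell(g)$. The map $g\mapsto xg$ is order-reversing on $W_J$.
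\end{itemize}

Label the edge joining $a$ and $b$ in the Hasse diagram of $W$ by the reflection $a^{-1}b=b^{-1}a$. Distinct edges at the same vertex have distinct labels. Dyer introduced certain total orders on $T$, called \emph{reflection orders}, and proved the following.

\begin{theorem}[{\cite[\S2 and \S4]{D}}]\label{dyer}
There is a reflection order in which the reflections of $W_J$ come last. For any reflection order and any comparable $a,b\in W$, there is exactly one increasing chain from $a$ to $b$, and it is lexicographically first among the chains from $a$ to $b$.
\end{theorem}

Both directions are included: the chain runs downward if $a>b$ and upward if $a<b$.\footnote{Both are attributed to Dyer in \cite[\S6]{KLS}. The downward case is \cite[Proposition 4.3]{D}. In the upward case, existence and uniqueness follow because the reverse of a reflection order is a reflection order. Dyer also shows that in an interval of length two, the chain that increases upward has the smaller bottom label. Hence a lexicographically first upward chain has no descent.}

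From now on we fix a reflection order $\prec$ with the reflections of $W_J$ last, and write $\gamma(a,b)$ for the increasing chain from $a$ to $b$. Call a chain \emph{transverse} if none of its labels lies in $W_J$, that is, if every step changes the coset. By the choice of $\prec$, the chain $\gamma(a,b)$ consists of a transverse chain, which we call its \emph{transverse part}, followed by a chain inside $bW_J$.

\begin{lemma}\label{entry}
Let $a\in W$ and let $C$ be a coset. An increasing transverse chain from $a$ down to an element of $C$ must be the transverse part of $\gamma(a,\min C)$. The same holds for upward chains, with $\max C$ in place of $\min C$. In particular, if $a\notin C$, then $a$ covers at most one element of $C$ and is covered by at most one element of $C$.
\end{lemma}

\begin{proof}
Let the downward chain end at $z\in C$. Since $C$ is convex, the labels of $\gamma(z,\min C)$ lie in $W_J$. Appending this chain therefore gives an increasing chain from $a$ to $\min C$, which must be $\gamma(a,\min C)$. The upward case is the same. For the last assertion, take chains with a single edge.
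\end{proof}

\section{The poset of cells $\Q^J$}\label{S4}

We start from the definition in \cite[Definition 4.6]{W}.

\begin{definition}\label{defQ}
The elements of $\Q^J$ are a least element $\hat 0$ and the symbols $Q_{x,u,w}$, where $x\in W^J_{max}$, $u\in W_J$, $w\in W^J$ and $x\leq wu$. We set $Q_{x',u',w'}\leq Q_{x,u,w}$ if there is a factorization $u'=u_1u_2$ in $W_J$, with $\ell(u')=\ell(u_1)+\ell(u_2)$, such that
\begin{equation}\label{rietsch}
xu^{-1}\leq x'u_2^{-1}\leq w'u_1\leq w.
\end{equation}
\end{definition}

When $W$ is a Weyl group, $Q_{x,u,w}$ indexes a cell of $\PP^J_{\geq0}$ of dimension $\ell(wu)-\ell(x)$, and this relation is inclusion of closures \cite{R99,R06}.

We now give a more symmetric description. Let $W_J$ act on $W\times W$ by $(a,b)g=(ag,bg)$. Write $\orb{a,b}$ for the orbit of $(a,b)$, and $\Z$ for the set of orbits. Say that $(a,b)$ \emph{contains} $(a',b')$ if $a\leq a'$ and $b'\leq b$. For $q,q'\in\Z$, define
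\[
q'\leq q\quad\Longleftrightarrow\quad\text{every pair in $q$ contains some pair in $q'$.}
\]
This relation is plainly reflexive and transitive.

Each orbit $q$ has exactly one pair $(x,y)$ with $x\in W^J_{max}$, and exactly one pair $(v,w)$ with $w\in W^J$. We call these its \emph{normal pairs}. They are related by $y=wu$ and $v=xu^{-1}$ for a unique $u\in W_J$, so we may put
\[
\dim q=\ell(y)-\ell(x)=\ell(w)-\ell(v).
\]
From now on the letters $x,y,v,w$ refer to the normal pairs of $q$, and $x',y',v',w'$ to those of $q'$. The \emph{row} and the \emph{column} of $q$ are
\[
\row(q)=\{\orb{x,b} : b\in W\},\qquad \col(q)=\{\orb{a,w} : a\in W\}.
\]
Thus the row of an orbit records the coset of its first entries, and the column records the coset of its second entries.

\begin{lemma}\label{slide}
If either normal pair of $q$ contains a pair in $q'$, then $q'\leq q$.
\end{lemma}

\begin{proof}
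Any pair in $q$ is reached from the given normal pair by multiplying by the letters of a reduced word in $W_J$, one at a time. By (B3), each step $(a,b)\mapsto(as,bs)$ has $as<a$ if we start from $(x,y)$, and has $bs>b$ if we start from $(v,w)$. So it suffices to show that in either case, if $(a,b)$ contains $(a',b')$, then $(as,bs)$ contains $(a',b')$ or $(a's,b's)$.

We use (B2). If $as<a$, then $as$ is below both of $a',a's$, and $bs$ is above at least one of $b',b's$. If $bs>b$, then $bs$ is above both of $b',b's$, and $as$ is below at least one of $a',a's$.
\end{proof}

\begin{proposition}\label{corner}
The relation $\leq$ is a partial order on $\Z$, with the following properties.
\begin{enumerate}
\item In a row, $\orb{x,b}\leq\orb{x,y}$ if and only if $b\leq y$. In a column, $\orb{a,w}\leq\orb{v,w}$ if and only if $v\leq a$.
\item If $q'\leq q$, then $x\leq x'$ and $w'\leq w$. Hence rows and columns are convex.
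\item If $q'\leq q$, then $[q',q]$ meets both $\row(q)\cap\col(q')$ and $\col(q)\cap\row(q')$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $g\in W_J$, either of the inequalities $x\leq xg$ and $wg\leq w$ forces $g=e$. Together with Lemma~\ref{slide}, this gives (1).

Let $q'\leq q$, and choose $(a,b)\in q'$ contained in $(x,y)$. Then $x\leq a\leq x'$. Moreover $(x,y)$ contains the normal pair $(x,b)$, which contains $(a,b)$. By Lemma~\ref{slide} we get $q'\leq\orb{x,b}\leq q$, and $\orb{x,b}$ lies in $\row(q)\cap\col(q')$. Similarly, a pair $(a,b)\in q'$ contained in $(v,w)$ gives $w'\leq b\leq w$ and $q'\leq\orb{a,w}\leq q$. This proves (2) and (3).

Finally, if $q\leq q'\leq q$, then $x=x'$ by (2), and so $q=q'$ by (1).
\end{proof}

Call the orbits $\orb{z,z}$ \emph{diagonal}. By Lemma~\ref{slide}, we have $x\leq y$ if and only if $q$ lies above a diagonal orbit. Hence the orbits with $x\leq y$ form an upper set in $\Z$, and every pair $(a,b)$ in such an orbit satisfies $a\leq b$.

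\begin{proposition}\label{same}
The map $Q_{x,u,w}\mapsto\orb{x,wu}=\orb{xu^{-1},w}$ is an isomorphism from $\Q^J\setminus\{\hat0\}$ onto the upper set $\{q\in\Z : x\leq y\}$.
\end{proposition}

\begin{proof}
The map is clearly a bijection. Let $q$ and $q'$ be the images of $Q_{x,u,w}$ and $Q_{x',u',w'}$. If \eqref{rietsch} holds, then $(xu^{-1},w)$ contains the pair $(x'u_2^{-1},w'u_1)\in q'$, so $q'\leq q$.

Conversely, let $q'\leq q$. By Proposition~\ref{corner}(3), the interval $[q',q]$ contains an orbit $\orb{x',wr}=\orb{x'r^{-1},w}$ with $r\in W_J$. By Proposition~\ref{corner}(1), we have $w'u'\leq wr$ and $xu^{-1}\leq x'r^{-1}$. The subword property gives $w'u'=bu_2$, with lengths adding, where $b\leq w$ and $u_2\leq r$. Then $b=w'u_1$, where $u'=u_1u_2$ and again the lengths add. Now
\[
xu^{-1}\leq x'r^{-1}\leq x'u_2^{-1}\leq w'u_1\leq w.
\]
The second inequality holds by (B3), and the third because $(x'u_2^{-1},w'u_1)\in q'$.
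\end{proof}

We identify $\Q^J\setminus\{\hat 0\}$ with this upper set. Its intervals are then intervals of $\Z$.

\begin{example}\label{triangle}
Let $W=S_3$ and $J=\{1\}$. Then $\PP^J_{\geq0}$ is a triangle, with vertices $A=\orb{e,e}$, $B=\orb{s_2,s_2}$ and $C=\orb{s_1s_2,s_1s_2}$. Its faces are arranged as follows.
\[
\begin{array}{l|ccc}
 & w=e & w=s_2 & w=s_1s_2\\ \hline
x=s_1 & A & AB & AC,\ ABC\\
x=s_2s_1 & & B & BC\\
x=s_1s_2s_1 & & & C
\end{array}
\]
The first row is the Bruhat interval $[s_1,s_1s_2s_1]$, and the last column is dual to $[e,s_1s_2]$. The interval from $B$ to $ABC$ meets the two corners in $AB$ and $BC$.
\end{example}

\section{$\Q^J$ is thin}\label{S5}

If $q'\lessdot q$ in $\Z$, then the corner element of Proposition~\ref{corner}(3) equals $q$ or $q'$. So \emph{every cover lies in a row or a column}. By Proposition~\ref{corner}(1) and (2), the covers in a row or column are exactly those given by Bruhat covers. In particular, each cover changes the dimension by one.

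\def\thetheoremB{\ref{T1}}
\begin{theoremB}
The poset $\Q^J$ is graded and thin.
\end{theoremB}

\begin{proof}
Intervals are finite, because $\hat0<q'\leq q$ implies $v'\leq w'\leq w$. Every $q\neq\hat0$ lies above $\orb{x,x}$, so the elements covering $\hat 0$ are the diagonal orbits, which are the elements of dimension $0$. Hence $\Q^J$ is graded, with $\hat 0$ of rank $0$ and $q$ of rank $\dim q+1$.

Let $[q',q]$ have length two, with $q'\neq\hat0$. If $q$ and $q'$ share a row or a column, the interval is a Bruhat interval or the dual of one, and we are done by (B1). Otherwise, each chain from $q$ to $q'$ takes one step in a row and one in a column. Its middle element therefore lies in
\[
\row(q)\cap\col(q')\qquad\text{or}\qquad\col(q)\cap\row(q').
\]
These two sets are disjoint and contain neither $q$ nor $q'$. By Proposition~\ref{corner}(3), each contains a middle element. A middle element in the first set is $\orb{x,b}$ with $b\lessdot y$ and $b\in w'W_J$. One in the second is $\orb{a,w}$ with $a\gtrdot v$ and $a\in x'W_J$. Since $y\notin w'W_J$ and $v\notin x'W_J$, both are unique by Lemma~\ref{entry}.

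Now let $[\hat 0,q]$ have length two, so that $x<y$. Its middle elements are diagonal orbits in the row or column of $q$. These are $\orb{x,x}$ and $\orb{w,w}$, and both lie below $q$. If they were equal, then $x$ and $y$ would lie in the same coset, contradicting $x<y$ and the maximality of $x$.
\end{proof}

If $W$ is finite and $w_0^J$ is the greatest element of $W^J$, then $(e,w_0^J)$ contains every pair $(v,w)$. So in that case $\Q^J$ also has a greatest element, namely $\orb{e,w_0^J}$.

\section{$\Q^J$ is EL-shellable}\label{S6}

A cover between different columns must lie in a row. Hence each edge of $\Q^J$ has exactly one of the types below, and we label it as in \cite[Definition 6.5]{W}.

\begin{description}
\item[Type 1] $\orb{x,y}\gtrdot\orb{x,b}$, where $y\gtrdot b$ and $y^{-1}b\notin W_J$. The label is $(1,y^{-1}b)$.
\item[Type 2] $\orb{v,w}\gtrdot\orb{a,w}$, where $v\lessdot a$. The label is $(2,v^{-1}a)$.
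\item[Type 3] $\orb{x,x}\gtrdot\hat0$. The label is $\emptyset$.
\end{description}

We order the labels by $(1,t)<\emptyset<(2,t')$ for all $t,t'\in T$, and by $\prec$ within each of the first two types. A chain of Type 1 edges starting at $q$ stays in $\row(q)$, and traces a transverse chain going down from $y$.

\def\thetheoremB{\ref{T2}}
\begin{theoremB}
This labeling is an EL-labeling of $\Q^J$.
\end{theoremB}

\begin{proof}
We verify (E1) and (E2) for $q'<q$.

\smallskip
\emph{Case 1: $q'$ lies in the column of $q$.} The chains from $q$ down to $q'$ are the Bruhat chains from $v$ up to $v'$, with the same labels. Theorem~\ref{dyer} applies.

\smallskip
\emph{Case 2: $q'$ lies in another column.} Then $y\geq w>w'$. Let $\delta$ be the transverse part of $\gamma(y,w')$, and let $z\in w'W_J$ be its endpoint. It has at least one edge, since $y\notin w'W_J$.

An increasing chain from $q$ to $q'$ consists of Type 1 edges followed by Type 2 edges. The latter preserve the column, so the former must end in $\col(q')$. By Lemma~\ref{entry} they trace $\delta$, and end at $\orb{x,z}$. The rest of the chain is determined by Case 1. Conversely, this recipe produces an increasing chain, provided that $\orb{x,z}\geq q'$.

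To see that it is so, use Proposition~\ref{corner}(3) to find $b\in w'W_J$ with $q'\leq\orb{x,b}\leq q$. The transverse part of $\gamma(y,b)$ ends in $w'W_J$, so it equals $\delta$ by Lemma~\ref{entry}. Hence $z\geq b$, and $\orb{x,z}\geq\orb{x,b}\geq q'$. This proves (E1).

The first edge of our chain has Type 1, and comes from the first edge of $\gamma(y,w')$. Any other edge $q\gtrdot p$ with $p\geq q'$ has Type 2 or Type 1. If it has Type 2, its label is larger. If it has Type 1, then $p=\orb{x,c}$ with $y\gtrdot c$, and $c\geq\min cW_J\geq w'$ by Proposition~\ref{corner}(2). Its label is then larger by Theorem~\ref{dyer}. This proves (E2).

\smallskip
\emph{Case 3: $q'=\hat0$.} We may assume that $x<y$, as otherwise the interval is a single edge. An increasing chain ends with the label $\emptyset$, so its other edges have Type 1. They run along $\row(q)$ to its only diagonal orbit $\orb{x,x}$, and so they must trace $\gamma(y,x)$. Conversely, $\gamma(y,x)$ is transverse, because $x$ is the greatest element of its coset. Thus it does give an increasing chain from $q$ to $\hat 0$, which proves (E1).

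Any other edge below $q$ either has Type 2, or has Type 1 and leads to $\orb{x,c}$ with $x\leq c\lessdot y$. As in Case 2, its label is larger, which proves (E2).
\end{proof}

In Example~\ref{triangle}, the reflection order is $s_2\prec s_1s_2s_1\prec s_1$. The increasing maximal chain is $ABC\gtrdot AB\gtrdot A\gtrdot\hat0$, with labels $(1,s_2)$, $(1,s_1s_2s_1)$, $\emptyset$.

We close by recording the consequences drawn in \cite{W}.

\begin{corollary}\label{ball}
The poset $\Q^J$ is Eulerian, and it is the face poset of a regular CW complex. If $W$ is finite, this complex is homeomorphic to a ball. The closure of each cell of $\PP^J_{\geq0}$ has Euler characteristic $1$.
\end{corollary}

\begin{proof}
By Theorems~\ref{T1} and~\ref{T2} and Proposition~\ref{bj}, the proper part of an interval of length $n\geq1$ is a sphere of dimension $n-2$. So the M\"obius function of the interval is $(-1)^n$, and $\Q^J$ is Eulerian. The second part of Proposition~\ref{bj} gives the CW complex. If $W$ is finite, the complex is the closure of its greatest cell, and hence a ball. Finally, the Eulerian property gives $\sum_{\hat0<p\leq q}(-1)^{\dim p}=1$. By \cite{R06}, this sum runs over the cells in the closure of the cell indexed by $q$.
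\end{proof}

\end{document}
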